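# Lefschetz Properties of Linear Modifications of Projective Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** To $m$ points of $\mathbb P_n$ in general position and a suitable simplicial complex $K$ on these points we associate a smooth complete variety $X_K$, in which the linear spans of the faces of $K$ are flipped. We compute its cohomology ring and prove that it has the weak Lefschetz property. Moreover, explicit products of divisor classes give isomorphisms between complementary degrees. The varieties $X_K$ include non-toric ones on which every nef class vanishes. Their Lefschetz inequalities are equivalent to a form of Katona's intersecting shadow theorem.

## Introduction

The Betti numbers of a smooth projective complex variety of dimension $n$ satisfy the *Lefschetz inequalities* $b_i\le b_{i+2}$ for $i<n$. To our knowledge, it is an open problem whether they hold for every smooth complete variety. For toric varieties the answer is affirmative, by the $g$-theorem for simplicial spheres of Adiprasito [2] and Papadakis and Petrotou [14].

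We do not settle the general problem. We solve it, in a stronger ring-theoretic form, for a class of varieties that in general are neither projective nor toric.

Fix $m\ge n+1$ points of $\mathbb P_n$ in linearly general position, where $n\geq 2$. Call a simplicial complex $K$ on $\{1,\dots,m\}$ *admissible* if
$$|\sigma|\le n\quad\text{and}\quad|\sigma\cup\tau|\le n+1\qquad\text{for all }\sigma,\tau\in K.$$
Let $f_j$ be the number of faces with $j$ elements. In Section 1 we construct a variety $X_K$ birational to $\mathbb P_n$, which we call the *linear modification* defined by $K$.

**Theorem 1.** *The variety $X_K$ is smooth and complete. Its odd Betti numbers vanish, and*
$$b_{2j}(X_K)-b_{2j-2}(X_K)=f_j-f_{n+1-j}.$$
*If $K$ contains all singletons and has no face with $n$ elements, then $X_K$ is isomorphic in codimension one to the blow-up of $\mathbb P_n$ at the $m$ points.*

The main result concerns an explicit pencil of divisor classes (see Section 2).

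**Theorem 2.** *The ring $H^*(X_K,\mathbb Q)$ is generated in degree two. There are classes $u,e\in H^2(X_K,\mathbb Q)$ such that $L_c:=cu-e$ has the following properties.*

*(i) For $0\le 2j\le n$, multiplication by $L_{j+1}L_{j+2}\cdots L_{n-j}$ is an isomorphism $H^{2j}(X_K,\mathbb Q)\to H^{2n-2j}(X_K,\mathbb Q)$.*

*(ii) For all but finitely many $c\in\mathbb Q$, the map $L_c\colon H^i(X_K,\mathbb Q)\to H^{i+2}(X_K,\mathbb Q)$ is injective for $i\le n-1$ and surjective for $i\ge n-1$.*

*In particular, $X_K$ satisfies the Lefschetz inequalities.*

We do not know whether the product in (i) can always be replaced by a power of a single class. No positivity is available for proving Theorem 2: Example 3.3 gives, for every $n\ge5$, non-toric varieties $X_K$ without nonzero nef classes.

Two special cases of the construction have been studied before. For $m=n+1$, the variety $X_K$ is a $\mathbb C^*$-quotient of the kind considered by Białynicki-Birula and Sommese [5]. It is the toric variety of the Bier sphere of $K$, see [10], and our formula becomes the formula for its $g$-vector in [6]. For $m\le n+3$, projective models obtained by flipping linear spans occur in the work of Mukai [13] and of Araujo and Massarenti [4]. Our construction uses Nagata's action of a vector group, as in [12]. The last step in the proof of Theorem 2 is a multiplication argument in the manner of Alon, Babai and Suzuki [3]. A related argument for self-indexing moment maps is due to Cho and Kim [7].

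## Notation

Varieties are defined over $\mathbb C$, and cohomology has rational coefficients. We write $[m]=\{1,\dots,m\}$. A simplicial complex contains the empty set, but need not contain every singleton.

Let $V=\mathbb C^{n+1}$, and let $v_1,\dots,v_m\in V$ represent the given points. Thus any $n+1$ of these vectors are linearly independent. For $\sigma\subset[m]$, let $V_\sigma$ be the span of the $v_i$ with $i\in\sigma$. Throughout, $K$ is admissible. Hence for $\sigma,\tau\in K$ the vectors $v_i$, $i\in\sigma\setminus\tau$, are independent modulo $V_\tau$, and $V_\sigma\cap V_\tau=V_{\sigma\cap\tau}$.

Put $Y=(\mathbb C\cup\{\infty\})^m$ and $T=\mathbb C^*$. With
$$R=\Bigl\{r\in\mathbb C^m;\ \sum r_iv_i=0\Bigr\},$$
the group $G=R\rtimes T$ acts on $Y$ by $(r,t)\cdot z=tz+r$. This action preserves the set $s(z)=\{i;\ z_i=\infty\}$. For $\sigma\subset[m]$ let
$$C_\sigma=\{z\in Y;\ s(z)=\sigma\}\cong\mathbb C^{[m]\setminus\sigma}.$$
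The origins $y_\sigma$ of these cells are the fixed points of $T$.

## 1 Construction of the Linear Modifications

For $\tau\in K$ consider the open set $\Omega_\tau=\{z\in Y;\ s(z)\subset\tau\}$ and the smooth map
$$\pi_\tau\colon\Omega_\tau\to V/V_\tau,\qquad z\mapsto\sum_{i\notin\tau}z_iv_i.$$
It is $R$-invariant and has weight one for $T$. Set $N_\tau=\pi_\tau^{-1}(0)$, and let $\Omega$ be the union of the $\Omega_\tau$.

**1.1 Lemma.** *The set $N_\tau$ is closed in $\Omega$. It is smooth of codimension $n+1-|\tau|$.*

*Proof.* Only closedness needs an argument, and we check it in $\Omega_\sigma$ for $\sigma\in K$. The coordinates $z'=(z_k)_{k\notin\sigma\cup\tau}$ are finite on $\Omega_\sigma$. Since the $v_i$, $i\in\sigma\setminus\tau$, are independent modulo $V_\tau$, the equation $\pi_\tau(z)=0$ is equivalent to a system
$$z_i=\alpha_i(z')\quad(i\in\sigma\setminus\tau),\qquad\beta(z')=0,$$
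with linear maps $\alpha_i$ and $\beta$. This system defines a closed subset of $\Omega_\sigma$, and all its solutions lie in $\Omega_\tau$. □

Consequently
$$U=\Omega\setminus\bigcup_{\tau\in K}N_\tau$$
is a nonempty $G$-invariant open subset of $Y$.

**1.2 Lemma.** *There is a Zariski locally trivial principal $G$-bundle $p\colon U\to X_K$ over a smooth irreducible prevariety $X_K$ of dimension $n$.*

*Proof.* Let $B\subset[m]$ have $n+1$ elements. The projection $R\to\mathbb C^{[m]\setminus B}$ is an isomorphism. So if $s(z)\subset B$, there is a unique $r(z)\in R$ that agrees with $z$ outside $B$. For $b\in B$ put
$$U_{B,b}=\{z\in U;\ s(z)\subset B,\ (z-r(z))_b\in\mathbb C^*\}.$$
This set is open and $G$-invariant, and $z\mapsto\bigl(r(z),(z-r(z))_b\bigr)$ is an equivariant map to $G$. Hence $U_{B,b}\cong G\times S_{B,b}$, where
$$S_{B,b}=\{z\in U;\ z_b=1,\ z_i=0\text{ for }i\notin B\}$$
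is open in $(\mathbb P_1)^n$.

Given $z\in U$, choose $B$ containing $\sigma=s(z)$. Then $\pi_\sigma(z-r(z))\neq0$, so $z\in U_{B,b}$ for some $b\in B\setminus\sigma$. Thus the $U_{B,b}$ cover $U$, and their quotients $S_{B,b}$ glue to the desired prevariety. □

The image of $U\cap C_\emptyset$ is a dense open subset $X^\circ$ of $X_K$. The map $\pi_\emptyset$ identifies it with the complement of the $\mathbb P(V_\tau)$, $\tau\in K$, in $\mathbb P(V)$.

**1.3 Proposition.** *The prevariety $X_K$ is separated and complete.*

*Proof.* Let $A\supset\mathbb C$ be a discrete valuation ring with fraction field $F$, valuation $\nu$ and uniformizer $\varpi$. By the refined valuative criterion [15], it suffices to show that every $F$-point of $X^\circ$ extends uniquely to an $A$-point of $X_K$.

Represent the point by $w\in V\otimes F$. For $\tau\in K$, its image in $(V/V_\tau)\otimes F$ is nonzero. Let $d(\tau)$ be the largest integer $d$ such that this image lies in $\varpi^d\,(V/V_\tau)\otimes A$. Let $d_0$ be the maximum of the $d(\tau)$.

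By Lemma 1.2, every $A$-point of $X_K$ lifts to $U$. So we consider $z\in F^m\subset Y(A)$ and $a\in F^*$ with
$$\sum z_iv_i=aw.\tag{1}$$
Let $\bar z$ be the specialization of $z$, and let $\sigma=\{i;\ \nu(z_i)<0\}$. Then $\bar z$ lies in $\Omega$ if and only if $\sigma\in K$. Assume this. For $\tau\in K$, independence of the $v_i$, $i\in\sigma\setminus\tau$, modulo $V_\tau$ gives
$$\sigma\subset\tau\iff d(\tau)\ge-\nu(a).\tag{2}$$
It follows that $\bar z\in N_\tau$ if and only if $d(\tau)>-\nu(a)$. Therefore $z\in U(A)$ holds precisely when $\sigma\in K$ and $\nu(a)=-d_0$. In that case, by (2), $\sigma$ is the smallest face on which $d$ takes the value $d_0$.

For existence, choose $\tau$ with $d(\tau)=d_0$ and put $a=\varpi^{-d_0}$. Then $aw\in V_\tau\otimes F+V\otimes A$. So (1) has a solution with $z_i\in A$ for $i\notin\tau$, and this solution lies in $U(A)$.

For uniqueness, let $(z,a)$ and $(z',a')$ be two solutions with $z,z'\in U(A)$. They have the same $\sigma$, and after scaling by a unit we may assume $a=a'$. Then $z'-z\in R\otimes F$ has integral coordinates outside $\sigma$. The linear map $R\to\mathbb C^{[m]\setminus\sigma}$ is injective, so $z'-z\in R\otimes A$. Hence $z$ and $z'$ define the same $A$-point of $X_K$. □

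## 2 Proof of the Theorems

*Proof of Theorem 1.* Smoothness and completeness were shown in Section 1. For $\sigma\in K$, the map $\pi_\sigma$ identifies $p(U\cap C_\sigma)$ with
$$\mathbb P(V/V_\sigma)\setminus\bigcup_{\sigma\subsetneq\tau\in K}\mathbb P(V_\tau/V_\sigma).$$
Each deleted point lies in a smallest $\mathbb P(V_\tau/V_\sigma)$. The points with a given smallest $\tau$ form a torus of dimension $|\tau\setminus\sigma|-1$. Writing $q$ for the class of the affine line in the Grothendieck ring of varieties, we get
$$[X_K]=\sum_{\sigma\in K}\frac{q^{n+1-|\sigma|}-1}{q-1}-\sum_{\tau\in K}\sum_{\sigma\subsetneq\tau}(q-1)^{|\tau\setminus\sigma|-1}
=\sum_{\sigma\in K}\frac{q^{|\sigma|}-q^{n+1-|\sigma|}}{1-q}.$$
The cohomology of a smooth complete variety is pure [8]. So the odd Betti numbers vanish, and the polynomial on the right equals $\sum b_{2j}q^j$. This gives the asserted formula, or equivalently
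$$b_{2j}(X_K)=\#\{\sigma\in K;\ |\sigma|\le j\}-\#\{\tau\in K;\ |\tau|\ge n+1-j\}.\tag{3}$$

For the last assertion, let $K_1$ consist of the empty set and the singletons. We have $\Omega_{\{i\}}/R\cong\mathbb P_1\times\mathbb C^n$, so $(\Omega_{\{i\}}\setminus N_{\{i\}})/G$ is the blow-up of $\mathbb P(V)$ at $[v_i]$. Removing the other $N_{\{k\}}$ removes the points $[v_k]$, $k\ne i$. Hence $X_{K_1}$ is the blow-up at all $m$ points.

The open sets $U$ defined by $K$ and by $K_1$ differ only along cells $C_\tau$ and sets $N_\tau$ with $2\le|\tau|\le n-1$. All of these have codimension at least two. □

We now describe the cohomology ring in terms of functions $K\to\mathbb Q$. For $\tau\in K$, let $\xi_\tau$ be the indicator function of the faces containing $\tau$. Let $\eta_\tau$ be the indicator function of the faces contained in $\tau$. Put
$$F_j=\langle\xi_\tau;\ |\tau|\le j\rangle,\qquad J_j=\langle\eta_\tau;\ |\tau|\ge n+1-j\rangle.$$
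Both families of functions are unitriangular with respect to inclusion. This yields two facts.

(a) Restriction maps $F_j$ isomorphically onto the functions on the faces with at most $j$ elements.

(b) Restriction maps $J_j$ isomorphically onto the functions on the faces with at least $n+1-j$ elements.

Let $u\in H^2_T(\mathrm{pt})$ be the Euler class of the representation of weight one. Let $e_i\in H^2_T(Y)$ be the class pulled back from the $i$-th factor whose restrictions to $0$ and $\infty$ are $0$ and $u$, respectively. These classes generate $H_T^*(Y)$. Since $R$ is contractible, we have $H_T^*(U)=H^*(X_K)$. We keep the same letters for the induced classes on $X_K$.

**2.1 Proposition.** *We have $J_j\subset F_j$, and there are isomorphisms*
$$H^{2j}(X_K)\cong F_j/J_j$$
*under which the cup product is induced by the pointwise product of functions. The class $l_0u+\sum l_ie_i$ corresponds to the function $\sigma\mapsto l_0+\sum_{i\in\sigma}l_i$. These classes generate $H^*(X_K)$.*

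*Proof.* Restricting a class of $H_T^{2j}(\Omega)$ to the points $y_\sigma$, $\sigma\in K$, and dividing by $u^j$ gives a function on $K$. This assignment is multiplicative. For $\tau\in K$ with $|\tau|\le j$, it sends $u^{j-|\tau|}\prod_{i\in\tau}e_i$ to $\xi_\tau$.

The cells $C_\sigma$, $\sigma\in K$, stratify $\Omega$. They are equivariantly contractible and have codimension $|\sigma|$. The Gysin sequences therefore give $\dim H_T^{2j}(\Omega)=\dim F_j$. Hence our assignment identifies $H_T^{2j}(\Omega)$ with $F_j$.

Next, $H_T^*(Y)\to H^*_T(U)$ is surjective. To see this, let $E=\mathbb C^N\setminus\{0\}$ with $N$ large. Then $Y\times^TE$ is a smooth compactification of $U\times^TE$. In any fixed range of degrees, the latter variety has the cohomology of $X_K$, which is pure. The part of weight $i$ in the $i$-th cohomology of a smooth variety is the image of the cohomology of any smooth compactification [8, Cor. 3.2.17]. This proves surjectivity. In particular, $F_j\to H^{2j}(X_K)$ is onto.

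By Lemma 1.1, the subvariety $N_\tau$ has a class in $H_T^{2(n+1-|\tau|)}(\Omega)$, which vanishes on $U$. The point $y_\sigma$ lies in $N_\tau$ if and only if $\sigma\subset\tau$. In that case the normal space at $y_\sigma$ is $V/V_\tau$, with weight one. So the class of $N_\tau$ corresponds to $\eta_\tau$.

Multiplying by powers of $u$, we see that $J_j$ is contained in $F_j$ and maps to zero in $H^{2j}(X_K)$. By (3), the surjection $F_j/J_j\to H^{2j}(X_K)$ is an isomorphism. □

*Proof of Theorem 2.* Generation in degree two is part of Proposition 2.1. Set $e=e_1+\dots+e_m$. Then $L_c$ corresponds to the function $\sigma\mapsto c-|\sigma|$, and the product in (i) corresponds to
$$P(\sigma)=\prod_{c=j+1}^{n-j}(c-|\sigma|).$$

Take a class of $H^{2j}(X_K)$ annihilated by this product. By (b), it has a representative $g\in F_j$ vanishing on all faces with at least $n+1-j$ elements. Then $Pg$ vanishes on all faces with at least $j+1$ elements. By assumption $Pg\in J_{n-j}$, so (b), applied with $n-j$ in place of $j$, gives $Pg=0$.

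The function $P$ has no zero on the faces with at most $j$ elements. Hence $g$ vanishes there, and (a) gives $g=0$. Thus the map in (i) is injective. By Poincaré duality it is bijective.

For $2j<n$, it follows that $L_{j+1}$ is injective on $H^{2j}(X_K)$. Injectivity of $L_c$ is a Zariski open condition on $c$, so it holds in all these degrees for all but finitely many $c$. The surjectivity statement follows by Poincaré duality. □

## 3 Examples

We first explain the combinatorial meaning of the inequalities.

**3.1 Example.** Let $1\le t<a$, and let $\mathcal F$ be a nonempty finite family of $a$-sets, any two of which share at least $t$ elements. Put $n=2a-t-1$, and enlarge the ground set if necessary. The complex $K$ generated by $\mathcal F$ is admissible. For $j=a-t$, the inequality $b_{2j-2}(X_K)\le b_{2j}(X_K)$ reads
$$|\mathcal F|\le\#\{\sigma;\ |\sigma|=a-t,\ \sigma\subset\tau\text{ for some }\tau\in\mathcal F\}.$$
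This is Katona's intersecting shadow theorem [11] for the shadow on level $a-t$.

Conversely, let $K$ be admissible and $2j\le n$. Any two faces with $n+1-j$ elements share at least $n+1-2j$ elements. So, given Theorem 1, the numerical part of Theorem 2 also follows from Katona's theorem. In particular, the Lefschetz inequalities for arbitrary smooth complete varieties would contain this form of Katona's theorem as a special case. ◇

To study projectivity we use two kinds of curves.

**3.2 Lemma.** *Suppose that all faces of $K$ have at most $n-1$ elements. Let $L=l_0u+\sum l_ie_i$ be nef, and put $\lambda(\sigma)=l_0+\sum_{i\in\sigma}l_i$ for $\sigma\subset[m]$.*

*(i) We have $\lambda(\sigma)\ge0$ for every $\sigma\in K$.*

*(ii) Let $\rho$ be a minimal non-face with $|\rho|\ge2$ and $|\rho\cup\tau|\le n+1$ for all $\tau\in K$. Then $\lambda(\rho)\le0$.*

*Proof.* (i) The subspaces $V_\tau/V_\sigma$, where $\sigma\subset\tau\in K$, have codimension at least two in $V/V_\sigma$. So a general two-dimensional linear subspace $E\subset C_\sigma$ satisfies $E\setminus\{y_\sigma\}\subset U$. We obtain a morphism $\mathbb P(E)\to X_K$. As $E$ contracts equivariantly to $y_\sigma$, the class $L$ pulls back to $\lambda(\sigma)u$. Here $u$ is the hyperplane class of $\mathbb P(E)$.

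(ii) Let $E=\{z\in Y;\ z_i=0\text{ exactly for }i\notin\rho\}$. In the coordinates $1/z_i$, $i\in\rho$, this is a representation of weight $-1$ with origin $y_\rho$.

If $z\in E\setminus\{y_\rho\}$, then $s(z)$ is a proper subset of $\rho$ and hence a face. For every face $\tau\supset s(z)$, the vector $\pi_\tau(z)=\sum_{i\in\rho\setminus\tau}z_iv_i$ is nonzero in $V/V_\tau$. Thus $z\in U$, and we again get a morphism $\mathbb P(E)\to X_K$. The class $L$ pulls back to $\lambda(\rho)u$, and now $-u$ is the hyperplane class. □

In the next example, a sum of such inequalities is an identity, which forces equality in each of them. A'Campo-Neuen and Hausen use this device for fans in [1, Example 3.1]. Smooth complete toric varieties without nontrivial nef line bundles were found by Fujino and Payne [9].

**3.3 Example.** Let $n\ge5$ and $m\ge n+2$. Let $K$ consist of the subsets of $[m]$ that do not contain $\{1,3\}$ and that either have at most two elements, or have three elements with even sum. This complex is admissible. We claim that every nef class $L$ on $X_K$ is zero.

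Let $c\in[m]$ be even and $k\in[m]$ be odd. Choose two further even numbers $a,b$, and an odd number $k'\neq k$ with $\{k,k'\}\ne\{1,3\}$. Then
$$\lambda(\{a,b,c\})+\lambda(\{a,k,k'\})=\lambda(\{a,b,k\})+\lambda(\{a,c,k'\}).$$
By Lemma 3.2, the terms on the left are nonnegative and those on the right are nonpositive. So all four vanish, and $l_c=l_k$.

Hence $l_1,\dots,l_m$ have a common value $l$, and $l_0=-3l$. Finally, $\lambda(\emptyset)=-3l\ge0$ and $\lambda(\{1,3\})=-l\le0$ give $l=0$, as claimed. In particular, every morphism from $X_K$ to a quasi-projective variety is constant.

By Theorem 1, the variety $X_K$ has the same global vector fields as the blow-up of $\mathbb P_n$ at $m\ge n+2$ points in linearly general position. That blow-up has none, so $X_K$ admits no nontrivial torus action. Nevertheless, by Theorem 2, its cohomology ring has the weak Lefschetz property. ◇
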